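\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Exact rates for the mean-field dispersion process]{Exact convergence rates for the mean-field dispersion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bp}{\mathbf p}
\newcommand{\pb}{\overline p}
\newcommand{\bpb}{\overline{\mathbf p}}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\begin{document}

\begin{abstract}
We determine, up to constant factors, how fast each solution with finite mean $\mu$ of the mean-field dispersion equation converges to equilibrium. For $\mu>1$ the equilibrium is a zero-truncated Poisson law with parameter $\nu$, and the rate is expressed through $\nu$, the tail of the initial datum, and the roots $\lambda_k\in(k+1,k+2)$ of an explicit equation. In particular, the rate $\e^{-(2\wedge\nu)t}$ conjectured by Cao and Yang holds and is optimal in the class of data with finite variance, while for lighter tails the optimal exponent is $\nu\wedge\lambda_1$. For $\mu\le1$ we remove the second moment assumption and obtain matching upper and lower bounds.
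\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the discrete Fokker--Planck equation of the mean-field dispersion process,
\begin{equation}\label{eq:ode}
p_n'=(n+1)\mathbf 1_{\{n\ge1\}}p_{n+1}-n\mathbf 1_{\{n\ge2\}}p_n-a\,(p_n-p_{n-1}),\qquad a(t)=\sum_{n\ge2}np_n(t),
\end{equation}
where $n\ge0$ and $p_{-1}=0$. The solution $\bp(t)=\{p_n(t)\}_{n\ge0}$ stays in the set $\cS_\mu$ of probability distributions on $\mathbb N$ with a given mean $\mu>0$. We write $\bp^0=\bp(0)$ and $M_\gamma=\sum_n n^\gamma p_n^0$. For $\mu\le1$ the equilibrium is the Bernoulli law $\bp^*=(1-\mu,\mu,0,\dots)$. For $\mu>1$ it is the zero-truncated Poisson law $\bpb$,
\[
\pb_0=0,\qquad \pb_n=\frac{\nu^n}{n!\,(\e^\nu-1)}\quad(n\ge1),\qquad\text{where }\ \frac{\nu}{1-\e^{-\nu}}=\mu .
\]

Cao and Yang \cite[Theorem 1]{CY} proved the following upper bounds on the $\ell^1$ distance to equilibrium. If $M_2<\infty$, it is $O(\e^{-2(1-\mu)t})$ for $\mu<1$ and $O(1/t)$ for $\mu=1$. For $\mu>1$, it is $O(t^{1/2}\e^{-\nu t})$ if $\nu<1$, and $O(t^{K+1/2}\e^{-t})$ for some $K=K(\mu)$ if $\nu\ge1$. From simulations and a formal computation with $M_2<\infty$, they conjectured that the sharp rate for $\mu>1$ is $\e^{-(2\wedge\nu)t}$ \cite[Section 4.4]{CY}.

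We find the order of decay of every solution. For $\mu>1$, the equation
\begin{equation}\label{eq:roots}
\sum_{n\ge1}\frac{\nu^n}{n!\,(n+1-\lambda)}=0
\end{equation}
has exactly one root $\lambda_k$ in each interval $(k+1,k+2)$, $k\ge1$, and no others (Lemma \ref{lem:D}). Put $\lambda_0=1$, and for $k\ge1$ define $\omega_k(x)=\min\{x^{\lambda_{k-1}},x^{\lambda_k}\}$ and
\[
\Theta_k(t)=\sum_{n}p_n^0\,\omega_k(n\e^{-t}),\qquad
\Pi_k(t)=\begin{cases}p_0^0\,\e^{-\nu t},&\nu\ne\lambda_k,\\ p_0^0\,(1+t)\e^{-\nu t},&\nu=\lambda_k.\end{cases}
\]
We write $f\asymp g$ if $cg\le f\le Cg$ for some constants $c,C>0$.

\begin{theorem}\label{thm:main}
Let $\bp(t)$ be the solution of \eqref{eq:ode} with initial value $\bp^0\in\cS_\mu$.
\begin{enumerate}[\upshape i)]
\item If $0<\mu<1$, then for all $t\ge0$, with constants depending only on $\mu$,
\[
\|\bp(t)-\bp^*\|_{\ell^1}\asymp \e^{-2(1-\mu)t}\sum_{n\ge2}np_n^0\Big(1+\int_1^{n\wedge \e^t}x^{-2\mu}\dd x\Big).
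\]
\item If $\mu=1$, then $\|\bp(t)-\bp^*\|_{\ell^1}\le4/t$. Unless $\bp^0=\bp^*$,
\[
\|\bp(t)-\bp^*\|_{\ell^1}=2/t+O(t^{-2}\log t)\qquad\text{as }t\to\infty .
\]
\item If $\mu>1$, then for all $t\ge0$, with $C$ depending only on $\mu$,
\[
\|\bp(t)-\bpb\|_{\ell^1}\le C\big(\Theta_1(t)+\Pi_1(t)\big).
\]
\item If $\mu>1$, then to every $\bp^0\ne\bpb$ corresponds an integer $k\ge1$, its \emph{index}, such that $M_{\lambda_{k-1}}<\infty$ and, with constants depending on $\bp^0$,
\begin{equation}\label{eq:exact}
\|\bp(t)-\bpb\|_{\ell^1}\asymp\Theta_k(t)+\Pi_k(t)\qquad\text{as }t\to\infty .
\end{equation}
In the single case
\begin{equation}\label{eq:resonant}
k\text{ even},\qquad \nu=\lambda_k,\qquad p_0^0>0,\qquad M_\nu=\infty,
\end{equation}
the right side of \eqref{eq:exact} is to be replaced by \eqref{eq:flat} below.
\item The index equals $1$ if $M_{\lambda_1}=\infty$, or if $p_0^0>0$ and $\nu\le\lambda_1$. Among the remaining data, those of index $1$ form an open and dense set for the norm $\sum_n(1+n)^{\lambda_1}|q_n|$. For each $\mu>1$, every index $k\ge1$ occurs.
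\end{enumerate}
\end{theorem}

By part i), the bound $O(\e^{-2(1-\mu)t})$ holds for all data when $\frac12<\mu<1$. It holds if and only if $\sum_n p^0_n\,n\log n<\infty$ when $\mu=\frac12$, and if and only if $M_{2(1-\mu)}<\infty$ when $\mu<\frac12$. For $\mu>1$ we obtain the optimal rate in every moment class.

\begin{corollary}\label{cor:moments}
Let $\mu>1$, $m\ge1$ and $\beta=\min\{m,\nu,\lambda_1\}$. Set $r(t)=(1+t)\e^{-\beta t}$ if $\nu=\lambda_1\le m$, and $r(t)=\e^{-\beta t}$ otherwise. Then
\[
\|\bp(t)-\bpb\|_{\ell^1}\le C(\mu,m)\,M_m\,r(t)\qquad(t\ge0).
\]
For every positive function $\varepsilon(t)\to0$ there is $\bp^0\in\cS_\mu$ with $M_m<\infty$ for which the left side is not $O(\varepsilon(t)r(t))$.
\end{corollary}

The case $m=1$ removes the powers of $t$ from the bounds of \cite{CY}. The case $m=2$ proves their conjecture as a statement about the class of data with finite variance. When $\nu>2$, however, no individual datum in that class attains the conjectured rate, since $\e^{2t}\Theta_1(t)\to0$ by dominated convergence.

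To give some values, write \eqref{eq:roots} as $\frac1{\lambda-2}=\sum_{n\ge2}\frac{\nu^{n-1}}{n!\,(n+1-\lambda)}$. This shows that $\lambda_1$ decreases from $3$ to $2$ as $\nu$ increases. It crosses $\nu$ once, at $\nu\approx2.36$, that is, $\mu\approx2.61$. For $\mu=2$ we have $\nu\approx1.59$ and $\lambda_1\approx2.5$, and the datum $p_2^0=1$ simulated in \cite{CY} converges as $O(\e^{-\lambda_1t})$.

\subsection{Origin of the model}

Place $\mu N$ particles on the complete graph with $N$ sites. A particle that shares its site jumps at rate one to a uniformly chosen site, and a particle that is alone does not move. Equation \eqref{eq:ode} is the formal limit, as $N\to\infty$, for the proportion $p_n$ of sites holding $n$ particles, and $a$ is the number of moving particles per site. We study only the limit equation.

\subsection{Review of related work}

The dispersion process was introduced in discrete time by Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CMRRS}; see \cite{DMP} for its running time on the complete graph. Cao and Motsch \cite{CM} studied the mean-field equation of a ``sticky'' variant, in which $a(t)$ can be computed in closed form. Both continuous-time models are zero-range processes. For constant jump rates, the relaxation of mean-field zero-range processes is studied in \cite{Graham,MS}. For \eqref{eq:ode} itself we know of no rates beyond those of \cite{CY}.

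We take from \cite{CY} the transport equation for the generating function and, in a different normalization, the Volterra equation \eqref{eq:second} with its contraction constant. The kernel $K(\e^{-t})$ used below appears in their formal linearization. The exponent $2$ in their conjecture corresponds to the first pole of its Laplace transform, and the $\lambda_k$ correspond to the zeros.

Three classical ideas also enter. The sign in Lemma \ref{lem:response} comes from Schoenberg's construction of P\'olya frequency functions \cite{Schoenberg}. The treatment of the slow modes follows the usual approach to asymptotic integration and stable manifolds \cite{CL}. Superexponential decay is excluded by estimates on a sequence of vertical lines, in the manner of Lax \cite{Lax} and Agmon--Nirenberg \cite{AN}.

\subsection{Organization of the paper}

Section \ref{sec:elementary} collects basic facts. Parts i) and ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:under}. Parts iii)--v) and Corollary \ref{cor:moments} are proved in Section \ref{sec:over}. Section \ref{sec:conclusion} lists some remaining questions.

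\section{Basic properties of the ODE system}\label{sec:elementary}

A solution is a curve of probability distributions that is continuous for the norm $\sum_n(1+n)|q_n|$ and satisfies \eqref{eq:ode}. For existence and uniqueness we refer to \cite[Section 2 and Appendix A]{CY}. The mean is conserved, because
\[
\frac{\mathrm d}{\mathrm dt}\sum_n(n\wedge N)p_n=a\sum_{n<N}p_n-\sum_{2\le n\le N}np_n
\]
tends to $0$, locally boundedly in $t$, as $N\to\infty$. Hence $a=\mu-p_1$.

Throughout, $z$ abbreviates $1-\xi$, and a series $f=\sum_nb_nz^n$ is regarded as a function $f(\xi)$ on the disc $|1-\xi|\le1$. We use the submultiplicative norms
\[
\|f\|_{(\gamma)}=\sum_n(1+n)^\gamma|b_n|,\qquad\gamma\ge0 .
\]
Let $U(t,\xi)=1-\sum_np_n(t)z^n$. Multiplying \eqref{eq:ode} by $z^n$ and summing gives, for $|z|<1$,
\begin{equation}\label{eq:pde}
\partial_tU+\xi\partial_\xi U+a\xi U=\mu\xi .
\end{equation}
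The backward characteristics $s\mapsto\xi\e^{s-t}$, $s\le t$, stay in the disc.

If $Z$ is binomial with parameters $n$ and $x$, then $(1-x\xi)^n=\bE z^Z$. Thus rescaling $\xi$ corresponds to binomial thinning, and we shall need two estimates for it.

\begin{lemma}\label{lem:binomial}
Let $\chi_r(x)=\min\{x,x^r\}$, where $r\ge1$ is an integer. Then
\[
\bE[(1+Z)\mathbf 1_{\{Z\ge r\}}]\le2\chi_r(nx).
\]
If $n\ge3$, then $\bE(Z-2)_+\asymp\chi_3(nx)$ with absolute constants.
\end{lemma}

\begin{proof}
On $\{Z\ge r\}$ we have $1+Z\le\min\{2Z,(r+1)\binom Zr\}$, and $\bE\binom Zr\le(nx)^r/r!$. This gives both upper bounds. If $nx\ge5/2$, then $\bE(Z-2)_+\ge nx-2\ge nx/5$. If $nx\le5/2$ and $n\ge3$, then $x\le5/6$, so $(1-x)^n\ge\e^{-3nx}$ and $\mathbb P(Z=3)\ge c(nx)^3$.
\end{proof}

\section{Underpopulated case: Exact rate toward the Bernoulli distribution}\label{sec:under}

Let $\mu\le1$, let $X_t$ have law $\bp(t)$, and put $h_n(t)=\bE(X_t-n-1)_+$. Then
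\begin{equation}\label{eq:h}
p_0=1-\mu+h_0,\qquad a=2h_0-h_1\in[h_0,2h_0],\qquad h_0'=-ap_0 .
\end{equation}
The only entry of $\bp-\bp^*$ that can be negative is $p_1-\mu=-a$, so
\begin{equation}\label{eq:l1a}
\|\bp(t)-\bp^*\|_{\ell^1}=2a(t).
\end{equation}
To close \eqref{eq:h} we estimate $h_1$. Given $X_0$, let $Z_t$ be binomial with parameters $X_0$ and $\e^{-t}$. Put
\[
\sigma(t)=\bE(Z_t-2)_+,\qquad A(s,t)=\int_s^t\e^{\tau-t}a(\tau)\dd\tau\in[0,1].
\]

\begin{lemma}\label{lem:h1}
For all $t\ge0$ we have $\e^{-1}\sigma(t)\le h_1(t)\le\sigma(t)+A(0,t)h_0(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pde}, the function $H=\sum_nh_nz^n=(\mu\xi-U)/\xi^2$ satisfies
\[
\partial_tH+\xi\partial_\xi H+(2+a\xi)H=\mu a .
\]
Moreover $\e^{-2t}H(0,\xi\e^{-t})=\sum_n\bE(Z_t-n-1)_+z^n$. Integrating along characteristics, we get
\[
H(t,\xi)=\e^{-\xi A(0,t)}\sum_n\bE(Z_t-n-1)_+z^n+\mu\int_0^ta(s)\e^{-2(t-s)}\e^{-\xi A(s,t)}\dd s .
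\]
Compare the coefficients of $z^0$ and $z^1$, using $\e^{-\xi A}=\e^{-A}(1+Az+\cdots)$ and $A(s,t)\le A(0,t)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
Put $\lambda=2(1-\mu)\in(0,2)$. By \eqref{eq:h} and Lemma \ref{lem:h1},
\[
-(\lambda+2h_0)h_0+\frac{1-\mu}{\e}\,\sigma\le h_0'\le-\big(\lambda-A(0,t)\big)h_0+\sigma .
\]
Since $h_0'\le-(1-\mu)a$, we have
\[
\int_0^\infty h_0\dd t\le\int_0^\infty a\dd t=\int_0^\infty A(0,t)\dd t\le\frac1{1-\mu}.
\]
Integrating the two differential inequalities and using Lemma \ref{lem:binomial} gives
\[
\e^{\lambda t}h_0(t)\asymp h_0(0)+\int_0^t\e^{\lambda s}\sigma(s)\dd s\asymp\sum_{n\ge2}np_n^0+\sum_{n\ge3}p_n^0\int_0^t\e^{\lambda s}\chi_3(n\e^{-s})\dd s .
\]
In the last integral, the range $s\le\log n$ contributes $n\int_1^{n\wedge\e^t}x^{-2\mu}\dd x$. The other range is present only if $\e^t>n$, and it contributes at most $n^\lambda\le n(1+\int_1^nx^{-2\mu}\dd x)$. For $n=2$ the bracket in the statement lies in $[1,2]$. The result follows from \eqref{eq:h} and \eqref{eq:l1a}.
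\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
We may assume $\bp^0\ne\bp^*$. Then $h_0=p_0>0$ and
\[
(1/h_0)'=a/h_0=2-h_1/h_0\in[1,2].
\]
Hence $2a\le4h_0\le4/t$, and $h_0\asymp1/t$ for $t\ge1$. It follows that $A(0,t)=O(1/t)$. As $\sigma(t)\le\e^{-t}$, Lemma \ref{lem:h1} gives $h_1/h_0=O(1/t)$. Therefore $1/h_0=2t+O(\log t)$ and $2a=4h_0(1+O(1/t))$, which is the claim.
\end{proof}

\section{Overpopulated case: Exact rate toward the zero-truncated Poisson distribution}\label{sec:over}

Let $\mu>1$. We study the scalar function
\[
\alpha(t)=a(t)-\nu=\pb_1-p_1(t)\in[-1,1].
\]
It solves a nonlinear Volterra equation of the first kind. We invert the linear part of that equation, read off the decay of $\alpha$, and then recover the whole distribution.

\subsection{Two Volterra equations}

Let $u$ be a solution of $u'+u=\alpha$. We take $u(0)=0$, so that $|u|\le1$, except in Sections \ref{sec:finite} and \ref{sec:resonance}. In this subsection and the next, constants depend only on $\mu$, on $u(0)$, and on the parameters $j,k,\gamma$ where these appear. Define
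\[
\theta=\nu+u(0),\qquad\phi_n=\e^{u(0)-\theta z}z^n,\qquad\Phi=\sum_n(p_n^0-\pb_n)\phi_n,\qquad P=\e^up_0,
\]
\[
K(\xi)=\xi\,\frac{\e^{\nu\xi}-1}{\e^\nu-1}=\sum_{n\ge1}\pb_n\xi^{n+1},\qquad K_u(\xi)=\e^{u\xi}K(\xi),
\]
and
\[
w(t,\xi)=\e^{u(t)\xi-\nu z}\sum_n\big(p_n(t)-\pb_n\big)z^n .
\]
Thus $w(0,\cdot)=\Phi$ and $w(t,1)=P(t)$. From $p_0'=-ap_0$ we get $P'=-(\nu+u)P$. At equilibrium $U$ equals $\overline U=\frac\mu\nu(1-\e^{-\nu\xi})$.

\begin{lemma}\label{lem:volterra}
For $0\le t_0\le t$,
\begin{equation}\label{eq:w}
w(t,\xi)=w(t_0,\xi\e^{t_0-t})+\int_{t_0}^t\alpha(s)K_{u(s)}(\xi\e^{s-t})\dd s .
\end{equation}
In particular,
\begin{equation}\label{eq:first}
P(t)=\Phi(\e^{-t})+\int_0^t\alpha(s)K_{u(s)}(\e^{s-t})\dd s .
\end{equation}
Moreover, with $\Omega(\xi)=\e^{-\nu z}\big(\e^{u(0)\xi}U(0,\xi)-\overline U(\xi)\big)$,
\begin{equation}\label{eq:second}
\e^{u(t)}-1=P(t)+\Omega(\e^{-t})+\mu\int_0^t\Big[\xi\e^{-\nu(1-\xi)}\big(\e^{u(s)\xi}-1\big)\Big]_{\xi=\e^{s-t}}\dd s .
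\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pde} and $u'+u+\nu=a$,
\[
(\partial_t+\xi\partial_\xi)(\e^{u\xi-\nu z}U)=\mu\xi\e^{u\xi-\nu z}.
\]
By $\overline U'+\nu\overline U=\mu$,
\[
(\partial_t+\xi\partial_\xi)(\e^{u\xi-\nu z}\overline U)=\mu\xi\e^{u\xi-\nu z}+\alpha K_u,\qquad \xi\partial_\xi(\e^{-\nu z}\overline U)=\mu\xi\e^{-\nu z}.
\]
The first two identities give $(\partial_t+\xi\partial_\xi)w=\alpha K_u$, which integrates to \eqref{eq:w}. For \eqref{eq:second}, subtract the third identity from the first and integrate along the characteristic ending at $(t,1)$.
\end{proof}

The only a priori information we need is the following.

\begin{lemma}\label{lem:crude}
If $u(0)=0$, there is $\delta=\delta(\mu)>0$ such that $|u(t)|\le C\e^{-\delta t}$. Consequently $P(t)\asymp p_0(t)\asymp p_0^0\e^{-\nu t}$.
\end{lemma}

\begin{proof}
Both $a$ and $\nu$ lie in $[\mu-1,\mu]$, hence so does $\nu+u(t)$. Thus $\e^u$ and $1$ are both at least $\e^{\mu-1-\nu}$. Put $v=|\e^u-1|$. The mean value theorem for $x\mapsto x^\xi$ gives
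\[
\e^{-\nu(1-\xi)}|\e^{u\xi}-1|\le\xi\e^{-(\mu-1)(1-\xi)}v\qquad(0<\xi\le1).
\]
Also $P(t)\le\e^{1-(\mu-1)t}$ and $|\Omega(\e^{-t})|\le2\mu\e^{-t}$. For $0<\delta\le1\wedge(\mu-1)$, equation \eqref{eq:second} therefore gives
\[
\sup_{t\le T}\e^{\delta t}v(t)\le C+\Big(\mu\int_0^1\xi^{1-\delta}\e^{-(\mu-1)(1-\xi)}\dd\xi\Big)\sup_{t\le T}\e^{\delta t}v(t).
\]
At $\delta=0$ the bracket equals $1-(1-\mu\e^{1-\mu})/(\mu-1)^2<1$, so it is below $1$ for small $\delta$. The last assertion follows from $P'=-(\nu+u)P$.
\end{proof}

\subsection{Inversion of the linear part}

The Laplace transform of $t\mapsto K(\e^{-t})$ is
\[
D(\zeta)=\sum_{n\ge1}\frac{\pb_n}{\zeta+n+1}.
\]

\begin{lemma}\label{lem:D}
The zeros of $D$ are simple and real. They are the points $-\lambda_j$, one in each interval $(-j-2,-j-1)$, $j\ge1$. There are $\rho_j>0$ with $\sum_j\rho_j<\infty$ such that
\begin{equation}\label{eq:1/D}
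\frac1{D(\zeta)}=\zeta+\mu+1-\sum_{j\ge1}\frac{\rho_j}{\zeta+\lambda_j}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\operatorname{Im}D(\zeta)=-\operatorname{Im}\zeta\sum_n\pb_n|\zeta+n+1|^{-2}$, the zeros are real. The function $D$ is positive on $(-2,\infty)$. Between consecutive poles it decreases from $+\infty$ to $-\infty$ with $D'<0$. This proves the statements about the zeros.

We use the following form of the Nevanlinna representation \cite[Proposition 2.2]{Maassen}. If a probability measure $\pi$ on $\mathbb R$ has mean $m$ and finite variance, there is a finite positive measure $\varrho$ such that
\[
\Big(\int\frac{\pi(\mathrm dx)}{\zeta-x}\Big)^{-1}=\zeta-m-\int\frac{\varrho(\mathrm dx)}{\zeta-x}\qquad(\operatorname{Im}\zeta>0).
\]
Apply it to the measure with mass $\pb_n$ at $-n-1$. Since $1/D$ is meromorphic and real on the real axis, Stieltjes inversion shows that $\varrho$ consists of atoms at the poles of $1/D$.
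\end{proof}

For $f\in C^1[0,\infty)$ define
\[
\cT f(t)=f'(t)+(\mu+1)f(t)-\sum_{j\ge1}\rho_j\int_0^t\e^{-\lambda_j(t-s)}f(s)\dd s .
\]
If $f$ and $f'$ are bounded, the Laplace transform of $\cT f$ is $\widehat f/D-f(0)$. Since $K(1)=1$, it follows that
\begin{equation}\label{eq:TK}
\cT[K(\e^{-t})]=0 .
\end{equation}
The Laplace transform of $(1-\e^{-t})^n$ is
\begin{equation}\label{eq:B}
B_n(\zeta)=\frac{n!}{\zeta(\zeta+1)\cdots(\zeta+n)}=\sum_{l=0}^n\binom nl\frac{(-1)^l}{\zeta+l},
\end{equation}
and $n^\zeta B_n(\zeta)\to\Gamma(\zeta)$ by Gauss's formula. For an integer $l\ge0$, \eqref{eq:1/D} gives
\[
\cT[\e^{-lt}]=\frac{\e^{-lt}}{D(-l)}-\sum_j\frac{\rho_j\e^{-\lambda_jt}}{l-\lambda_j},
\]
where $1/D(-l)=0$ for $l\ge2$. Hence, for every $k\ge1$,
\begin{equation}\label{eq:Tn}
\cT[(1-\e^{-t})^n]=\frac1{D(0)}-\frac{n\e^{-t}}{D(-1)}-\sum_{j=1}^{k-1}\rho_jB_n(-\lambda_j)\e^{-\lambda_jt}+R_{n,k}(t),
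\end{equation}
where
\begin{equation}\label{eq:Rseries}
R_{n,k}(t)=-\sum_{j\ge k}\rho_jB_n(-\lambda_j)\e^{-\lambda_jt}.
\end{equation}

The next lemma gives the size and the sign of this remainder. The sign prevents different parts of the tail of $\bp^0$ from cancelling each other. For use in Section \ref{sec:resonance} only, we also define
\[
R^\flat_{n,k}(t)=\e^{\lambda_k}R_{n,k}(t+1)-R_{n,k}(t),\qquad\omega_k^\flat(x)=\min\{x^{\lambda_{k-1}},x^{\lambda_{k+1}}\},
\]
and $\Theta_k^\flat(t)=\sum_np_n^0\,\omega_k^\flat(n\e^{-t})$.

\begin{lemma}\label{lem:response}
Let $k\ge1$. There is a function $\Psi_k$ with $(-1)^{k+1}\Psi_k\asymp\omega_k$ on $(0,\infty)$ such that, for each fixed integer $l\ge0$,
\begin{equation}\label{eq:Rlimit}
\lim_{n\to\infty}\ \sup_{t\ge0}\frac{|R_{n+l,k}(t)-\Psi_k(n\e^{-t})|}{\omega_k(n\e^{-t})}=0 .
\end{equation}
Moreover $|R_{n,k}(t)|\le C\omega_k((n+1)\e^{-t})$ for all $n\ge0$ and $t\ge0$. The same statements hold for $R^\flat_{n,k}$ and $\omega_k^\flat$, with another function $\Psi_k^\flat$.
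\end{lemma}

\begin{proof}
\emph{Step 1: the limit.} Put $\lambda_{-1}=0$. The function $\Xi=D/\Gamma$ is entire. Its zeros are simple, and they are the points $-\lambda_j$, $j\ge-1$. Fix a non-integer $\gamma\in(\lambda_{k-1},\lambda_k)$ and set
\[
\Psi_k(x)=\frac1{2\pi\ii}\int_{\operatorname{Re}\zeta=-\gamma}\frac{x^{-\zeta}}{\Xi(\zeta)}\dd\zeta .
\]
For $n\ge2$ the Laplace transform of \eqref{eq:Tn} is $B_n/D$, which is $O(|\zeta|^{-2})$ at infinity in vertical strips by \eqref{eq:1/D}. Invert the transform and move the line to $\operatorname{Re}\zeta=-\gamma$. The residues are the explicit terms of \eqref{eq:Tn}. So, with $x=n\e^{-t}$,
\[
R_{n+l,k}(t)=\frac1{2\pi\ii}\int_{\operatorname{Re}\zeta=-\gamma}F_n(\zeta)x^{-\zeta}\dd\zeta,\qquad F_n(\zeta)=\frac{n^\zeta B_{n+l}(\zeta)}{D(\zeta)} .
\]

Consider any vertical line that avoids the integers and the zeros of $D$. On it, $F_n\to1/\Xi$ pointwise, and
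\[
|B_{n+l}(\zeta)|\le|B_{n+l}(\operatorname{Re}\zeta)|\prod_{j=0}^2\frac{|j+\operatorname{Re}\zeta|}{|j+\zeta|}.
\]
Thus $|F_n|\le C(1+|\zeta|)^{-2}$ uniformly in $n$, and $F_n\to1/\Xi$ in $L^1$ of the line. The residues of $F_n$ at each $-\lambda_j$ also converge to those of $1/\Xi$, which are nonzero.

For $x\le1$, move both contours to the left across the single pole $-\lambda_k$. Each integral becomes a residue times $x^{\lambda_k}$, plus an integral over a line on which $|x^{-\zeta}|=x^{\gamma'}$ with $\gamma'>\lambda_k$. For $x\ge1$, move them to the right across $-\lambda_{k-1}$ in the same way. This proves \eqref{eq:Rlimit}. It also shows that the continuous function $\Psi_k/\omega_k$ has finite nonzero limits at $0$ and at $\infty$.

The bound on $R_{n,k}$ follows for large $n$. For each of the finitely many other $n$, it follows from \eqref{eq:Rseries}.

\emph{Step 2: the sign.} It remains to show that $(-1)^{k+1}\Psi_k>0$. The maximum principle, applied to each term of $D/\Gamma$, gives $|\Xi(\zeta)|\le\max_{|\zeta'-\zeta|\le2}|1/\Gamma(\zeta')|$. So $\Xi$ has order at most one. With $d_j=\lambda_j-\gamma$, Hadamard's theorem gives a real $b$ such that
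\[
\frac{\Xi(-\gamma)}{\Xi(-\gamma+\ii\tau)}=\e^{-\ii b\tau}\prod_{j\ge-1}\frac{\e^{\ii\tau/d_j}}{1+\ii\tau/d_j}=\bE\,\e^{-\ii\tau Y},\qquad Y=b+\sum_{j\ge-1}\frac{\eta_j-1}{d_j}.
\]
Here the $\eta_j$ are independent standard exponential variables, and the series converges because $\sum d_j^{-2}<\infty$.

Two of the $d_j$ have opposite signs. The sum of the corresponding two terms has a bounded, continuous, everywhere positive density. Hence $Y$ has such a density $f_Y$ as well. By Fourier inversion,
\[
\Psi_k(x)=x^\gamma f_Y(-\log x)/\Xi(-\gamma).
\]
Finally, $\Xi>0$ on $(0,\infty)$ and $\Xi$ has $k+1$ zeros in $(-\gamma,0]$. So $\Xi(-\gamma)$ has sign $(-1)^{k+1}$.

\emph{Step 3: the variant.} For $R^\flat_{n,k}$, both integrands are multiplied by $\e^{\zeta+\lambda_k}-1$. This factor is bounded in vertical strips, is positive at $-\gamma$, and removes the pole $-\lambda_k$ and no other. So Step 1 applies with $\lambda_{k+1}$ in place of $\lambda_k$. In Step 2 the factor $(1+\ii\tau/d_k)^{-1}$ is replaced by a positive multiple of $\int_0^1\e^{(d_k+\ii\tau)s}\dd s$. That is, $\eta_k/d_k$ is replaced by a bounded random variable, and the conclusion is unchanged.
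\end{proof}

For $f=\sum_nb_nz^n$ put
\[
L_jf=\rho_j\sum_nb_nB_n(-\lambda_j),\qquad\cR_kf(t)=\sum_nb_nR_{n,k}(t).
\]
The second series converges if $\|f\|_{(\lambda_{k-1})}<\infty$. By Gauss's formula and Lemma \ref{lem:response},
\begin{equation}\label{eq:LR}
|L_jf|\le C\|f\|_{(\lambda_j)},\qquad|\cR_kf(t)|\le C\|f\|_{(\lambda_k)}\e^{-\lambda_kt}.
\end{equation}
We record three properties of $\Theta_k$ that follow from its definition when $M_{\lambda_{k-1}}<\infty$:
\begin{equation}\label{eq:Theta}
\Theta_k(t)\ge\e^{-\lambda_kt},\qquad\e^{\lambda_kt}\Theta_k(t)\uparrow M_{\lambda_k},\qquad\e^{\lambda_{k-1}t}\Theta_k(t)\downarrow0\qquad(t\uparrow\infty).
\end{equation}

\begin{corollary}\label{cor:forcing}
If $M_{\lambda_{k-1}}<\infty$, then $|\cR_k\Phi|\le C\Theta_k$, and
\begin{align}
(-1)^{k+1}\cR_k\Phi(t)&\ge c\,\Theta_k(t)-C\e^{-\lambda_kt},\label{eq:sign}\\
(-1)^{k+1}\big(\e^{\lambda_k}\cR_k\Phi(t+1)-\cR_k\Phi(t)\big)&\ge c\,\Theta^\flat_k(t)-C\e^{-\lambda_{k+1}t}.\label{eq:signflat}
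\end{align}
\end{corollary}

\begin{proof}
We have $\cR_k\phi_n=\e^{u(0)}\sum_l\frac{(-\theta)^l}{l!}R_{n+l,k}$, and $\omega_k(sx)\le s^{\lambda_k}\omega_k(x)$ for $s\ge1$. Hence
\begin{equation}\label{eq:Rphi}
|\cR_k\phi_n(t)|\le C\omega_k((n+1)\e^{-t}).
\end{equation}
By \eqref{eq:Rlimit} and dominated convergence in $l$,
\[
\cR_k\phi_n(t)=\e^{-\nu}\Psi_k(n\e^{-t})+o(1)\,\omega_k(n\e^{-t})\qquad(n\to\infty),
\]
uniformly in $t$. So $(-1)^{k+1}\cR_k\phi_n(t)\ge c\,\omega_k(n\e^{-t})$ for all $n$ beyond some $n_0$. Now sum against $p_n^0-\pb_n$. The terms with $n\le n_0$ and the terms involving $\bpb$ contribute $O(\e^{-\lambda_kt})$. This gives the upper bound and \eqref{eq:sign}. The proof of \eqref{eq:signflat} is identical.
\end{proof}

Let $N_u=K_u-K$. Then $\|N_u\|_{(\gamma)}\le C|u|$ for $u$ in a bounded set.

\begin{lemma}\label{lem:modes}
If $M_{\lambda_{k-1}}<\infty$, then
\begin{equation}\label{eq:modes}
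\e^{u}\alpha=\sum_{j=1}^{k-1}c_j(t)\e^{-\lambda_jt}-\cR_k\Phi-Q_k-J_k+(\mu+1-\nu-u)P,
\end{equation}
where
\begin{align*}
c_j(t)&=L_j\Phi+\int_0^t\e^{\lambda_js}\big(\alpha(s)L_jN_{u(s)}-\rho_jP(s)\big)\dd s,\\
Q_k(t)&=\sum_{j\ge k}\rho_j\int_0^t\e^{-\lambda_j(t-s)}P(s)\dd s\asymp\int_0^t\e^{-\lambda_k(t-s)}P(s)\dd s,\\
J_k(t)&=\int_0^t\alpha(s)\,(\cR_kN_{u(s)})(t-s)\dd s .
\end{align*}
Moreover $|L_jN_u|\le C|u|$ and $|J_k(t)|\le C\int_0^t\e^{-\lambda_k(t-s)}|u\alpha|(s)\dd s$.
\end{lemma}

\begin{proof}
Apply $\cT$ to \eqref{eq:first}. Since $K_u(1)=\e^u$, identity \eqref{eq:TK} gives
\[
\cT P=\cT[\Phi(\e^{-t})]+\e^u\alpha+\int_0^t\alpha(s)\,\cT[N_{u(s)}(\e^{-\,\cdot})](t-s)\dd s .
\]
Both $f=\Phi$ and $f=N_u$ satisfy $f(0)=f'(0)=0$, that is, $\sum b_n=\sum nb_n=0$. The series $f(\e^{-t})=\sum b_n(1-\e^{-t})^n$ converges in $C^1$. Summing \eqref{eq:Tn} therefore yields
\[
\cT[f(\e^{-t})]=-\sum_{j=1}^{k-1}(L_jf)\e^{-\lambda_jt}+\cR_kf(t).
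\]
Together with $P'=-(\nu+u)P$, this gives \eqref{eq:modes}. The bounds follow from \eqref{eq:LR}.
\end{proof}

\subsection{The index and the decay of \texorpdfstring{$\alpha$}{alpha}}

Here $u(0)=0$. For $k\ge2$, we say that $(H_k)$ holds if
\[
M_{\lambda_{k-1}}<\infty,\qquad\int_0^\infty\e^{\lambda_{k-1}s}(|u\alpha|+P)\dd s<\infty,\qquad c_1(\infty)=\dots=c_{k-1}(\infty)=0 .
\]
By convention $(H_1)$ always holds. Clearly $(H_{k+1})$ implies $(H_k)$. The \emph{index} of $\bp^0$ is the supremum of the $k$ for which $(H_k)$ holds.

Put $W_k=\Theta_k+\Pi_k$. By \eqref{eq:Theta}, and because $\Pi_k\le\Theta_k$ when $\nu>\lambda_k$,
\begin{equation}\label{eq:past}
\e^{\lambda_ks}W_k(s)\le2\e^{\lambda_kt}W_k(t)\quad(s\le t),\qquad W_k(s)\le CW_k(t)\quad(s\ge t).
\end{equation}
If $k\ge2$ and $(H_k)$ holds, then $p_0^0=0$ or $\nu>\lambda_{k-1}$, by Lemma \ref{lem:crude}. In that case also
\begin{equation}\label{eq:future}
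\e^{\lambda_{k-1}s}W_k(s)\le C\e^{\lambda_{k-1}t}W_k(t)\quad(s\ge t),\qquad W_k(t)=o(\e^{-\lambda_{k-1}t}).
\end{equation}

\begin{proposition}\label{prop:upper}
If $(H_k)$ holds, then $|\alpha|\le CW_k$. For $k=1$, the constant depends only on $\mu$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:crude},
\begin{equation}\label{eq:Q}
P(t)+Q_k(t)\le C\big(\Pi_k(t)+\e^{-\lambda_kt}\big).
\end{equation}
For $j<k$ we have $c_j(\infty)=0$, so
\begin{equation}\label{eq:cj}
|c_j(t)|\e^{-\lambda_jt}\le Cp_0(t)+C\int_t^\infty\e^{\lambda_{k-1}(s-t)}|u\alpha|\dd s .
\end{equation}
Thus \eqref{eq:modes} and Corollary \ref{cor:forcing} give
\begin{equation}\label{eq:ineq}
|\alpha(t)|\le CW_k(t)+C\int_0^t\e^{-\lambda_k(t-s)}|u\alpha|\dd s+C\mathbf 1_{\{k\ge2\}}\int_t^\infty\e^{\lambda_{k-1}(s-t)}|u\alpha|\dd s .
\end{equation}
If $k=1$, then by \eqref{eq:past} the ratio $g=|\alpha|/W_1$ satisfies $g(t)\le C+C\int_0^t\e^{-\delta s}g\dd s$. Gronwall's inequality bounds $g$.

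Let $k\ge2$. By \eqref{eq:ineq} and $(H_k)$, $\alpha=O(\e^{-\lambda_{k-1}t})$. So $g_\eta=|\alpha|/(W_k+\eta\e^{-\lambda_{k-1}t})$ is bounded for each $\eta>0$. Its denominator satisfies the first inequalities in \eqref{eq:past} and \eqref{eq:future}, uniformly in $\eta$. Hence, for any $T>0$,
\[
\sup g_\eta\le C+C\int_0^\infty\e^{-\delta s}g_\eta\dd s\le C\e^{\lambda_kT}+C\e^{-\delta T}\sup g_\eta .
\]
Choose $T$ large and let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\bp^0$ has finite index $k$ and \eqref{eq:resonant} does not hold, then $|\alpha(t)|+p_0(t)\ge cW_k(t)$ for large $t$.
\end{proposition}

\begin{proof}
The function $\e^{\lambda_kt}W_k(t)$ is either bounded or tends to infinity.

\emph{Case 1: it is bounded.} Then $M_{\lambda_k}<\infty$, and $p_0^0=0$ or $\nu>\lambda_k$. By Lemma \ref{lem:crude} and Proposition \ref{prop:upper}, $g=\e^{\lambda_kt}(|u\alpha|+P)$ decays exponentially. Since $(H_{k+1})$ fails, $c_k(\infty)\ne0$.

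Use \eqref{eq:modes} with $k+1$ in place of $k$, and multiply by $\e^{\lambda_kt}$. The terms with $j<k$ are $O(\int_t^\infty g)$. The terms from $Q_{k+1}$ and $J_{k+1}$ are $O(\int_0^t\e^{-(\lambda_{k+1}-\lambda_k)(t-s)}g\dd s)$. Also $\e^{\lambda_kt}(\Theta_{k+1}+P)\to0$. Hence $\e^{\lambda_kt}\alpha(t)\to c_k(\infty)\ne0$, which proves the claim.

\emph{Case 2: it tends to infinity.} By \eqref{eq:past} and dominated convergence,
\[
\frac{|J_k(t)|}{W_k(t)}\le C\int_0^t\e^{-\delta s}\,\frac{\e^{\lambda_ks}W_k(s)}{\e^{\lambda_kt}W_k(t)}\dd s\to0 .
\]
If $k\ge2$, the integral in \eqref{eq:cj} is $O(\e^{-\delta t}W_k(t))$ by \eqref{eq:future}. Therefore
\begin{equation}\label{eq:main-terms}
-\e^u\alpha=\cR_k\Phi+Q_k+O(p_0)+o(W_k).
\end{equation}
Since $\e^{-\lambda_kt}=o(W_k)$, estimates \eqref{eq:sign} and \eqref{eq:Q} give $W_k\le C(|\alpha|+\Pi_k)$ for large $t$. If $p_0^0=0$ or $\nu\ne\lambda_k$, then $\Pi_k\asymp p_0$ and we are done.

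Otherwise $Q_k\ge c\,\Pi_k$ for $t\ge1$. As \eqref{eq:resonant} fails, either $k$ is odd or $M_{\lambda_k}<\infty$. In both cases $\cR_k\Phi\ge c\,\Theta_k-C\e^{-\lambda_kt}$: in the first by \eqref{eq:sign}, and in the second because $\Theta_k=O(\e^{-\lambda_kt})$. So $\cR_k\Phi+Q_k\ge cW_k$ for large $t$, and \eqref{eq:main-terms} finishes the proof.
\end{proof}

\subsection{Strong convergence of the distribution}

The values of $\alpha$ up to a slightly later time control the whole distribution.

\begin{lemma}\label{lem:observe}
For each integer $r\ge1$ there is $C=C(\mu,r)$ such that
\[
\sum_n(1+n)|p_n(t)-\pb_n|\le C\Big(p_0(t)+\sum_np_n^0\chi_r(n\e^{-t})+\int_0^{t+r}\e^{-r(t-s)}|\alpha(s)|\dd s\Big).
\]
\end{lemma}

\begin{proof}
The left side is at most $C\|w(t,\cdot)\|_{(1)}$. Let $[f]$ be the $\|\cdot\|_{(1)}$-distance from $f$ to the polynomials of degree less than $r$. By Lagrange interpolation,
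\[
\|f\|_{(1)}\le C[f]+C\sum_{l=0}^{r-1}|f(\e^{-l})| .
\]
If $f=\sum b_nz^n$ and $0<x\le1$, Lemma \ref{lem:binomial} gives $[f(x\,\cdot)]\le2\sum|b_n|\chi_r(nx)$. Apply this to each term of \eqref{eq:w} with $t_0=0$. Since $\chi_r(sx)\le s^r\chi_r(x)$ for $s\ge1$ and $\e^{-rt}\le\sum_np_n^0\chi_r(n\e^{-t})$, we get
\[
[w(t,\cdot)]\le C\sum_np_n^0\chi_r(n\e^{-t})+C\int_0^t\e^{-r(t-s)}|\alpha|\dd s .
\]
Next apply \eqref{eq:w} on $[t,t+l]$ with $\xi=1$. As $p_0$ is nonincreasing,
\[
|w(t,\e^{-l})|\le P(t+l)+C\int_t^{t+l}|\alpha|\dd s\le Cp_0(t)+C\int_t^{t+r}|\alpha|\dd s .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
If $(H_k)$ holds, then $\sum_n(1+n)|p_n(t)-\pb_n|\le CW_k(t)$. For $k=1$, the constant depends only on $\mu$.
\end{corollary}

\begin{proof}
Take $r=k+2>\lambda_k$ in Lemma \ref{lem:observe}. Then $\chi_r\le\omega_k$. The integral is at most $CW_k(t)$ by Proposition \ref{prop:upper} and \eqref{eq:past}.
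\end{proof}

\subsection{Finiteness of the index}\label{sec:finite}

\begin{proposition}\label{prop:finite}
If $(H_k)$ holds for all $k$, then $\bp^0=\bpb$.
\end{proposition}

\begin{proof}
Under the hypothesis, $p_0^0=0$ and all moments of $\bp^0$ are finite. By Proposition \ref{prop:upper}, $\alpha$ decays faster than every exponential. So does
\begin{equation}\label{eq:y}
y(t)=-\int_t^\infty\e^{s-t}\alpha(s)\dd s,
\end{equation}
which solves $y'+y=\alpha$. We use Lemma \ref{lem:volterra} with $u=y$. Constants in this proof may depend on the solution, but not on the integer $j$ introduced below.

\emph{Step 1: the transformed equation.} For $f=\sum b_nz^n$ write $\widetilde f=\sum b_nB_n$, which continues the Laplace transform of $f(\e^{-t})$. Expand the exponentials in \eqref{eq:second}, use $\mu\e^{-\nu(1-\xi)}=\sum_nn\pb_n\xi^{n-1}$, and take Laplace transforms. This gives
\begin{equation}\label{eq:transformed}
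\sum_{l\ge1}\frac{\Lambda(\zeta+l)}{l!}\,\widehat{y^l}(\zeta)=\widetilde\Omega(\zeta),\qquad\Lambda(\zeta)=1-\sum_{n\ge1}\frac{n\pb_n}{\zeta+n}=\zeta D(\zeta-1).
\end{equation}
We have $|\Lambda(\zeta)|\le1+\mu/\operatorname{dist}(\zeta,\mathbb Z)$. Both sides of \eqref{eq:transformed} are holomorphic on $\mathbb C\setminus\mathbb Z$, so the identity holds there.

Let $j$ be large, and put $\gamma=j+\frac12$ and $\lambda=\lambda_j\in(\gamma,\gamma+\frac32)$. Let $\|\cdot\|_*$ be the $L^2$ norm on the line $\operatorname{Re}\zeta=-\gamma$. On that line $|\Lambda(\zeta+l)|\le1+2\mu$. Also $|\Lambda(\zeta+1)|\ge\frac12$ there, because $\sum_nn\pb_n/|n+1-\gamma|\to0$ as $j\to\infty$. Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\|\e^{\gamma t}y\|_{L^2}\le C\|\widetilde\Omega\|_*+C\|\e^{\gamma t}y^2\|_{L^2}.
\end{equation}
At $\zeta=-\lambda$ the term $l=1$ of \eqref{eq:transformed} vanishes, so
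\begin{equation}\label{eq:atroot}
|\sin(\pi\lambda)\,\widetilde\Omega(-\lambda)|\le C\int_0^\infty\e^{\lambda t}y^2\dd t\le C\|\e^{(\gamma+2)t}y^2\|_{L^2}.
\end{equation}

\emph{Step 2: positivity of $\bp^0$.} We claim that
\begin{equation}\label{eq:positivity}
\|\widetilde\Omega\|_*\le C^j+C|\sin(\pi\lambda)\,\widetilde\Omega(-\lambda)| .
\end{equation}
Fix $m\ge2$ so large that $\e^{|\theta|m/(m-1)}-\e^{|\theta|}\le\frac12\e^{-\theta}$. The function $\Omega+\sum_np_n^0\phi_n=\phi_0-\e^{-\nu z}\overline U$ is entire. Hence
\[
\Omega=f-\sum_{n\ge m\lambda}p_n^0\phi_n,\qquad\text{where } f=\sum_n b_nz^n\text{ satisfies }\sum_n2^n|b_n|\le C^j .
\]
By the partial fractions in \eqref{eq:B}, both $\|\widetilde f\|_*$ and $|\sin(\pi\lambda)\widetilde f(-\lambda)|$ are at most $C^j$.

For non-integer $s\in(0,n)$, the reflection formula gives
\[
B_n(-s)=-\frac\pi{\sin\pi s}\binom ns,\qquad\binom ns=\frac{n!}{\Gamma(s+1)\Gamma(n+1-s)}>0 .
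\]
The function $s\mapsto\binom ns$ increases on $[0,n/2]$. For $n\ge m\lambda$ and $l\ge0$,
\[
1\le\binom{n+l}\lambda\Big/\binom n\lambda=\prod_{i=1}^l\frac{n+i}{n+i-\lambda}\le\Big(\frac m{m-1}\Big)^l .
\]
Since $\widetilde\phi_n=\e^{y(0)}\sum_l\frac{(-\theta)^l}{l!}B_{n+l}$, the choice of $m$ gives
\[
-\sin(\pi\lambda)\,\widetilde\phi_n(-\lambda)\ge c\binom n\lambda .
\]
On the other hand, the product in \eqref{eq:B} shows that
\[
|B_{n+l}(-\gamma+\ii\tau)|\le\frac{\pi}{|1+2\ii\tau|}\binom{n+l}\gamma\le\frac{\pi2^l}{|1+2\ii\tau|}\binom n\lambda ,
\]
so $\|\widetilde\phi_n\|_*\le C\binom n\lambda$. Summing these two estimates for $\widetilde\phi_n$ with the nonnegative weights $p_n^0$ proves \eqref{eq:positivity}.

\emph{Step 3: $y$ has compact support.} By \eqref{eq:plancherel}--\eqref{eq:positivity},
\[
\|\e^{\gamma t}y\|_{L^2}\le C^j+C\|\e^{(\gamma+2)t}y^2\|_{L^2}.
\]
Choose $T_0$, independent of $j$, such that $C\e^{2t}|y(t)|\le\frac12$ for $t\ge T_0$. Absorbing that range of $t$, we obtain $\|\e^{\gamma t}y\|_{L^2}\le\e^{\gamma T}$ for some fixed $T>0$ and all large $j$. Letting $j\to\infty$ shows that $y$, and hence $\alpha$, vanishes on $[T,\infty)$.

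\emph{Step 4: backward uniqueness.} By \eqref{eq:first},
\[
\Phi(x)+\int_0^T\alpha(s)K_{y(s)}(x\e^s)\dd s=0
\]
for $0<x\le\e^{-T}$. By analyticity this holds for $0<x\le1$. Taking $x=\e^{-t}$ with $t\le T$ and subtracting \eqref{eq:first} gives $\int_t^T\alpha(s)K_{y(s)}(\e^{s-t})\dd s=0$. Differentiating in $t$ yields $|\alpha(t)|\le C\int_t^T|\alpha|\dd s$, so $\alpha\equiv0$. Then $\Phi\equiv0$, that is, $\bp^0=\bpb$.
\end{proof}

\subsection{The even resonances}\label{sec:resonance}

Under \eqref{eq:resonant} the two main terms of \eqref{eq:main-terms} have opposite signs, and the rate must allow for cancellation between them.

\begin{proposition}\label{prop:resonance}
Suppose that $\bp^0$ has index $k$ and satisfies \eqref{eq:resonant}. There are constants $\kappa>0$ and $b\in\mathbb R$, depending on $\bp^0$, such that as $t\to\infty$ the distance $\|\bp(t)-\bpb\|_{\ell^1}$ has the exact order
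\begin{equation}\label{eq:flat}
W^\flat(t)=\Theta_k^\flat(t)+\e^{-\nu t}\big(1+|\Delta(t)|\big),\qquad\Delta(t)=\kappa t-\sum_{n\le\e^t}(n^\nu+bn^{\nu-1})p_n^0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $k\ge2$, so $\alpha=o(\e^{-\lambda_{k-1}t})$ by Proposition \ref{prop:upper} and \eqref{eq:future}. Take $u=y$ from \eqref{eq:y}. Then $y\alpha=O(\e^{-2\lambda_{k-1}t})$, and $2\lambda_{k-1}>k+2>\nu$. Also $P=P_\infty\e^{-\nu t}(1+O(\e^{-t}))$ with $P_\infty>0$.

Consider \eqref{eq:modes} for this choice of $u$. The terms $J_k$, $Q_k-\rho_kP_\infty t\e^{-\nu t}$ and $(c_j(t)-c_j(\infty))\e^{-\lambda_jt}$ are all $O(\e^{-\nu t})$. It follows that $\sum_{j<k}c_j(\infty)\e^{-\lambda_jt}=o(\e^{-\lambda_{k-1}t})$, so the limits $c_j(\infty)$ again vanish. Hence
\begin{equation}\label{eq:g}
g(t):=-\e^{y(t)}\alpha(t)=\cR_k\Phi(t)+\rho_kP_\infty t\e^{-\nu t}+O(\e^{-\nu t}).
\end{equation}

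For $n\le\e^t$ write $\cR_k\phi_n=-(L_k\phi_n)\e^{-\nu t}+\cR_{k+1}\phi_n$. Bound $\cR_{k+1}\phi_n$ for $n\le\e^t$, and $\cR_k\phi_n$ for $n>\e^t$, by \eqref{eq:Rphi}. Stirling's formula gives, for some $b\in\mathbb R$,
\[
L_k\phi_n=A\big(n^\nu+bn^{\nu-1}+O(n^{\nu-2})\big),\qquad A=\rho_k\e^{-\nu}\Gamma(-\nu)>0 .
\]
Since $\nu-2<\lambda_{k-1}$, we have $M_{\nu-2}<\infty$. With $\kappa=\rho_kP_\infty/A$ we obtain
\begin{equation}\label{eq:g2}
g(t)=A\e^{-\nu t}\Delta(t)+O\big(\Theta_k^\flat(t)+\e^{-\nu t}\big).
\end{equation}

\emph{Lower bound.} Let $d(t)=\|\bp(t)-\bpb\|_{\ell^1}\asymp\|w(t,\cdot)\|_{(0)}$. The map $f\mapsto f(x\,\cdot)$ does not increase $\|\cdot\|_{(0)}$ for $0<x\le1$, and $|\alpha|\le d$. So \eqref{eq:w} and Gronwall's inequality give $d(t+1)\le Cd(t)$. Also $\e^{-\nu t}\le Cp_0(t)\le Cd(t)$. By \eqref{eq:g} and \eqref{eq:signflat},
\[
\Theta_k^\flat(t)\le C|\e^\nu g(t+1)-g(t)|+C\e^{-\nu t}\le Cd(t).
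\]
Now \eqref{eq:g2} gives $W^\flat\le Cd$.

\emph{Upper bound.} By \eqref{eq:g2}, $|\alpha|\le CW^\flat$. Let $r=k+3>\lambda_{k+1}$ and $0\le s\le t+r$. Then
\[
\Theta_k^\flat(s)+(1+|t-s|)\e^{-\nu s}\le C\e^{\lambda_{k+1}(t-s)}\big(\Theta_k^\flat(t)+\e^{-\nu t}\big).
\]
For $n$ between $\e^s$ and $\e^t$ we have $(n\e^{-s})^\nu\le C\e^{\lambda_{k+1}(t-s)}\omega_k^\flat(n\e^{-t})$, which controls the sum in $\Delta(s)-\Delta(t)$. Hence $W^\flat(s)\le C\e^{\lambda_{k+1}(t-s)}W^\flat(t)$. As $\chi_r\le\omega_k^\flat$, Lemma \ref{lem:observe} gives $d\le CW^\flat$.
\end{proof}

\subsection{The possible values of the index}

We return to $u(0)=0$. Let $\cC$ be the convex set of $\bp^0\in\cS_\mu$ with $M_{\lambda_1}<\infty$ and, if $\nu\le\lambda_1$, with $p_0^0=0$. Outside $\cC$ the condition $(H_2)$ fails, so the index is $1$. On $\cC$, Proposition \ref{prop:upper} gives $\alpha=O(\e^{-\lambda_1t})$, and the index is $1$ exactly when $c_1(\infty)\ne0$.

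\begin{proposition}\label{prop:occur}
For every $k\ge1$ there is a datum of index $k$ that has $p_0^0=0$ and differs from $\bpb$ in finitely many entries. The data of index $1$ are open and dense in $\cC$ for the norm $\|\cdot\|_{(\lambda_1)}$.
\end{proposition}

\begin{proof}
Given any continuous function $\alpha$ and any real sequence $\bp^0$ of mass $1$ and mean $\mu$, define
\[
u(t)=\int_0^t\e^{s-t}\alpha\dd s,\qquad P(t)=p_0^0\exp\Big(-\nu t-\int_0^tu\dd s\Big).
\]
Let $\cM(\alpha,\bp^0)$ be $\e^{-u}$ times the right side of \eqref{eq:modes}, which is the same for all admissible $k$. For bounded $\alpha_1,\alpha_2$ on a bounded interval,
\[
|\cM(\alpha_1,\bp^0)-\cM(\alpha_2,\bp^0)|(t)\le C\int_0^t|\alpha_1-\alpha_2|\dd s .
\]
So $\alpha=\cM(\alpha,\bp^0)$ has at most one continuous solution. When $\bp^0\in\cS_\mu$, that solution is $a-\nu$.

Let $E_k$ be the Banach space of continuous functions with norm $\|\alpha\|=\sup_t\e^{\lambda_kt}|\alpha(t)|$. For $\alpha\in E_k$ we have $|u(t)|\le\|\alpha\|\e^{-t}$.

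\emph{Every index occurs.} As $n\to\infty$, $L_j\phi_n\sim\rho_j\e^{-\nu}\Gamma(-\lambda_j)n^{\lambda_j}$. So the sequences $1,n,L_1\phi_n,\dots,L_k\phi_n$ are linearly independent on $\{n\ge1\}$. We may therefore choose sequences $\mathbf q^1,\dots,\mathbf q^k$, finitely supported in $\{n\ge1\}$ and of zero mass and mean, with $\sum_nq_n^iL_j\phi_n=\mathbf 1_{\{i=j\}}$ for $i,j\le k$. For $\varepsilon>0$ and $\alpha\in E_k$ put
\[
\bp^0[\alpha]=\bpb+\varepsilon\mathbf q^k-\sum_{j=1}^k\mathbf q^j\int_0^\infty\e^{\lambda_js}\alpha\,L_jN_u\dd s .
\]
For this sequence $P=0$, and
\[
c_j(t)=\varepsilon\mathbf 1_{\{j=k\}}-\int_t^\infty\e^{\lambda_js}\alpha\,L_jN_u\dd s\qquad(j\le k).
\]
The map $u\mapsto N_u$ vanishes at $0$ and is locally Lipschitz for $\|\cdot\|_{(\lambda_k)}$. By \eqref{eq:modes} and \eqref{eq:LR}, the map $\alpha\mapsto\cM(\alpha,\bp^0[\alpha])$ sends the ball of radius $r\le1$ in $E_k$ into the ball of radius $C(\varepsilon+r^2)$, with Lipschitz constant at most $C(\varepsilon+r)$.

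For $r=2C\varepsilon$ and small $\varepsilon$, this map has a fixed point $\alpha$, and $\bp^0[\alpha]$ is nonnegative. This datum satisfies $(H_k)$ and has $c_k(\infty)=\varepsilon\ne0$. So its index is $k$.

\emph{Index $1$ is generic.} Let $\mathcal X\supset\cC$ be the affine space obtained by dropping nonnegativity, with the norm $\|\cdot\|_{(\lambda_1)}$. The maps $\cM:E_1\times\mathcal X\to E_1$ and $c_1(\infty):E_1\times\mathcal X\to\mathbb R$ are real analytic, because they are built from bounded multilinear maps and exponentials in Banach algebras.

A variation $f$ of $\alpha$ produces a variation $\dot u$ of $u$ with $|\dot u(t)|+\int_0^t|\dot u|\le\int_0^t|f|$. Differentiating \eqref{eq:modes} with $k=1$ term by term, we find that $\mathcal V=\partial_\alpha\cM$ satisfies
\[
\e^{\lambda_1t}|\mathcal Vf(t)|\le C\int_0^t\e^{-s}\,\e^{\lambda_1s}|f(s)|\dd s .
\]
Hence $\|\mathcal V^n\|\le C^n/n!$, and $I-\mathcal V$ is invertible on $E_1$.

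By the analytic implicit function theorem and the uniqueness noted above, $\bp^0\mapsto c_1(\infty)$ agrees near each point of $\cC$ with a real analytic function on an open subset of $\mathcal X$. So $\{c_1(\infty)\ne0\}$ is open in $\cC$. This set contains the datum constructed above for $k=1$. On the segment joining that datum to any point of $\cC$, the function $c_1(\infty)$ has only finitely many zeros. This proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} iii)--v)]
Part iii) is Corollary \ref{cor:upper} with $k=1$. For part iv), the index is finite by Proposition \ref{prop:finite}. The upper bound is Corollary \ref{cor:upper}. The lower bound is Proposition \ref{prop:lower}, since $|\alpha|+p_0\le\|\bp-\bpb\|_{\ell^1}$. The case \eqref{eq:resonant} is Proposition \ref{prop:resonance}. Part v) is Proposition \ref{prop:occur} together with the paragraph before it.
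\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
The bound follows from part iii), since $\omega_1(x)\le x^{m\wedge\lambda_1}$. For optimality we apply \eqref{eq:exact} to data of index $1$. If $\beta=\nu$, take a finitely supported datum with $p_0^0>0$. If $\beta=\lambda_1<\nu$, take the datum of index $1$ from Proposition \ref{prop:occur}.

Otherwise $\beta=m<\nu\wedge\lambda_1$. Choose integers $\mu<n_0<n_1<\cdots$ such that $\varepsilon(\log n_i)\le4^{-i}$ and $n_i^{\lambda_1-m}\ge2^i$ for $i\ge1$. Put mass $\eta2^{-i}n_i^{-m}$ at $n_i$ for $i\ge1$. For small $\eta>0$, the remaining mass can be placed on $\{0,n_0\}$ so that the mean is $\mu$. Then $M_m<\infty=M_{\lambda_1}$, so the index is $1$. At $t=\log n_i$,
\[
\Theta_1(t)\ge\eta2^{-i}\e^{-mt}\ge\eta2^i\varepsilon(t)r(t).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the order of convergence of every solution of \eqref{eq:ode} with finite mean. For $\mu>1$ it is set by three mechanisms. Empty sites fill at rate $\nu$, heavily occupied sites drain at rate $1$, and the bulk relaxes at the rates $\lambda_k$.

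Some questions remain. The index is defined through the solution, and inside the class $\cC$ we have no closed formula for it in terms of $\bp^0$. Our constants are not uniform as $\mu\to1$, so the crossover to the critical rate $2/t$ is not described. It would also be interesting to know whether $\lambda_1$ governs the relaxation of the system with $N$ sites.

\end{document}
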